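# Generalized Multistability and Chaos in the Round-Function Jerk System: A Proof on an Explicit Parameter Range

Claude

*Autonomous unpublished manuscript*

**Abstract.** A piecewise linear (PWL) jerk system switched by the round function is studied. Simulations have indicated that it has infinitely many coexisting single-scroll attractors when its bifurcation parameter satisfies $1.1<\nu<2.1$. We prove that for every $6/5\le\nu<15/7$ it has infinitely many disjoint compact attracting sets. Each contains a topological horseshoe, infinitely many periodic orbits and orbits with a positive Lyapunov exponent, and each has entropy greater than $1/5$. The endpoint $15/7$ is sharp, because beyond it every solution converges. Multistability and chaos are proved on an explicit two-parameter region of eigenspectra, with no small parameter and no computer assistance.

## 1. Introduction

A dissipative system shows generalized multistability when several oscillating final states coexist for the same parameters. Unstable dissipative systems (UDS) are a convenient source of examples, since they are assembled from copies of one linear saddle-focus. Gilardi-Velázquez, Ontañón-García, Hurtado-Rodriguez and Campos-Cantón [1] placed such copies along an axis by means of the round function. They observed numerically that varying the eigenspectrum breaks a multi-scroll attractor into infinitely many single-scroll ones.

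Later work studied basins of attraction [2], other families of UDS [3], and the prediction of the transition [4]. To our knowledge, multistability in these systems has been supported only by simulation. Rigorous results on scroll attractors exist for other models, notably Chua's circuit [5] and the piecewise-smooth system of [6].

In this work the multistable regime of [1] is established by proof, on an interval that includes the value $\nu=1.42$ used there. The difficulty is that trajectories do cross the commutation surfaces, so no single domain is invariant. We find a rectangle of crossing states that is mapped into itself, however many turns separate two crossings. Crossings are parametrized by their duration, as in Andronov's method [7]. Chaos comes from grazing, a mechanism familiar from Nordmark [8], and is detected by the stretching-along-paths method of Papini and Zanolin [9].

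Section 2 introduces the system and states the theorem. Section 3 estimates a single excursion across a commutation surface. Section 4 proves multistability, chaos and the sharpness of the upper endpoint. Section 5 lists what remains open.

## 2. UDS theory

Consider the jerk equation

$$\dddot x_1+a\ddot x_1+b\dot x_1+c\,\bigl(x_1-\alpha\,\mathrm{round}(x_1/\alpha)\bigr)=0,\qquad a,b,c,\alpha>0. \tag{1}$$

The family of [1] is

$$(a,b,c)=(0.7\nu,\ 7\nu,\ 10.5\nu),\qquad \alpha=0.6. \tag{2}$$

The domain $\mathcal D_k=\{|x_1-k\alpha|<\alpha/2\}$ contains the equilibrium $(k\alpha,0,0)$. Solutions are understood in the sense of Filippov [10]. A solution that meets a commutation surface with $(\dot x_1,\ddot x_1)\ne(0,0)$ leaves it at once, on a determined side. As long as all its contacts are of this kind, it is unique and depends continuously on its initial state.

**Definition 2.1.** System (1) is a *UDS of type I* if the roots of $s^3+as^2+bs+c$ are $-\lambda$ and $\sigma\pm i\omega$ with $\lambda,\sigma,\omega>0$. Equivalently, $ab<c$.

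**Definition 2.2.** A compact invariant set is *attracting* if it attracts one of its neighbourhoods uniformly.

Put $\gamma=\sigma/\omega$, $\ell=\lambda/\omega$ and

$$\mathcal P=\{(\gamma,\ell):\ 0<\gamma\le0.09,\quad 0.38+0.85\gamma\le\ell\le0.39+0.76\gamma\}.$$

**Theorem 2.3.**

**(a)** If $(\gamma,\ell)\in\mathcal P$, then (1) has pairwise disjoint attracting sets $\mathfrak A_k\ni(k\alpha,0,0)$, $k\in\mathbf Z$. Solutions in $\mathfrak A_k$ leave $\mathcal D_k$ only for excursions into $\mathcal D_{k\pm1}$. Each excursion lasts less than $\pi/\omega$ and ends in $\mathcal D_k$.

**(b)** If $(\gamma,\ell)\in\mathcal P$, then for every $(\varepsilon_n)\in\{-1,1\}^{\mathbf Z}$ some solution in $\mathfrak A_k$ makes its $n$-th excursion into $\mathcal D_{k+\varepsilon_n}$. Periodic sequences are realized by periodic solutions. The topological entropy on $\mathfrak A_k$ is at least $\omega\ln2/9.06$, and $\mathfrak A_k$ carries an ergodic measure with a positive Lyapunov exponent.

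**(c)** For the family (2), $(\gamma,\ell)\in\mathcal P$ whenever $6/5\le\nu<15/7$. The entropy in (b) then exceeds $1/5$.

**(d)** If $ab>c$, every solution of (1) converges to a point $(j\alpha/2,0,0)$, $j\in\mathbf Z$. For (2) this is the case $\nu>15/7$.

The numerical inequalities below involve only elementary functions at stated arguments.

### 2.1 Coordinates adapted to the eigenspectrum

Let $x=2x_1/\alpha$ and multiply time by $\omega$. The commutation surfaces now lie at the odd integers. Write

$$q=2\,\mathrm{round}(x/2),\quad \rho^2=1+\gamma^2,\quad m=\ell+\gamma,\quad \kappa=\frac{\rho^2}{1+m^2},\quad \Lambda=e^{\pi\gamma},\quad \mu=e^{-\pi\ell}.$$

Equation (1) is equivalent to

$$\ddot x-2\gamma\dot x+\rho^2x=\rho^2v,\qquad \dot v=\ell(q-v). \tag{3}$$

Set $u=\kappa v$, $w=x-u$ and $\eta=\dot x+mu-\gamma x$. A *free solution* is a solution of (3) with $q\equiv0$, as in $\mathcal D_0$. In terms of its initial values it is

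$$x(t)=ue^{-\ell t}+e^{\gamma t}(w\cos t+\eta\sin t). \tag{4}$$

Along it, $R=(w^2+\eta^2)^{1/2}$ grows like $e^{\gamma t}$.

On $\mathcal P$ we have

$$5\gamma<\ell\le0.4584,\quad 1+m^2\le1.301,\quad 2\ell\kappa\ge0.664,\quad \Lambda\le1.3268,\quad 0.2369\le\mu\le0.3031.$$

For the third bound, $2\ell/(1+m^2)$ increases with $\ell$, and on the lower edge of $\mathcal P$ the bound is a quadratic inequality in $\gamma$. Since $5\gamma<\ell$, the quantity

$$J=|u|R^5$$

does not increase along free solutions.

### 2.2 Location of the family (2)

*Proof of (c), given (b).* In general $a=\omega(\ell-2\gamma)$, $b=\omega^2(\rho^2-2\gamma\ell)$ and $c=\omega^3\ell\rho^2$. For (2), $ac/b^2=0.15$, so

$$F:=\ell\rho^2(\ell-2\gamma)-0.15(\rho^2-2\gamma\ell)^2=0.$$

The function $F$ increases with $\ell$ where $a,b>0$. For $0\le\gamma\le0.09$, on the lower and upper edges of $\mathcal P$ respectively,

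$$F\le-0.0056+0.114\gamma-0.709\gamma^2<0,$$
$$F\ge0.0021+0.0468\gamma-0.726\gamma^2-0.309\gamma^3-\gamma^4>0.$$

Hence $(\gamma,\ell)\in\mathcal P$ whenever $0<\gamma\le0.09$. If $\gamma=0.09$, then $0.4565\le\ell\le0.4584$ and

$$\frac{7\nu}{15}=\frac{ab}{c}=\Bigl(1-\frac{2\gamma}{\ell}\Bigr)\Bigl(1-\frac{2\gamma\ell}{\rho^2}\Bigr)<0.558,$$

so $\nu<6/5$. Since $\gamma$ is continuous in $\nu$ and vanishes at $15/7$, it stays below $0.09$ on $[6/5,15/7)$. Finally $\omega^2\ge b\ge8.4$, which gives $\omega\ln2/9.06>1/5$. ∎

## 3. Crossing the commutation surfaces

From here to the end of Section 4.2, $(\gamma,\ell)\in\mathcal P$.

An *entry* is a state with $x=1$ and $\dot x=P\ge0$. It is determined by $P$ and its value $u_0$ of $u$. States with $x=-1$, $\dot x\le0$ are regarded as entries after the symmetry $x\mapsto-x$. The rectangle that will be shown to be invariant is

$$\mathcal E=\{(P,u_0):\ 0\le P\le1.07,\quad -0.065\le u_0\le0.036\}.$$

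On it, $-0.085\le v_0\le0.047$.

We write $\tau$ for the duration of the excursion and $P_1$ for the exit speed. The subscript $1$ also marks the exit values of $u,v,\eta,R,J$. Thus

$$w_1=1-u_1,\qquad \eta_1=mu_1-\gamma-P_1.$$

An entry with $P=0$ is a tangency from inside $\mathcal D_0$, and is its own exit.

**Lemma 3.1.** For an entry in $\mathcal E$, the excursion ends on $x=1$ at a time $\tau<\pi$. This time is continuous in the entry and strictly increasing in $P$, and $P_1>0$ if $P>0$. Moreover $A:=v_1-1$ satisfies

$$A\le0.5374,\qquad P_1\ge0.395A.$$

*Proof.* During the excursion $1-v=f(t):=(2-v_0)e^{-\ell t}-1$. Put $g=\rho^2e^{-\gamma t}f$ and $I(t)=\int_0^tg(r)\sin r\,dr$. By (3),

$$e^{-\gamma t}(x-1)=\bigl(P-p(t)\bigr)\sin t,\qquad p(t)=\int_0^tg(r)\frac{\sin(t-r)}{\sin t}\,dr,\qquad p'(t)=\frac{I(t)}{\sin^2t}. \tag{5}$$

On $[0,\pi]$ we have $1+f\ge1.953\mu\ge0.4626$. Hence $-f\le0.5374$, and $g$ is decreasing and convex there.

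We claim that

$$M:=\Lambda I(\pi)=(2\kappa-u_0)(\Lambda+\mu)-\Lambda-1\ge0.0406. \tag{6}$$

The expression decreases with $u_0$ and with $\ell$, so take $u_0=0.036$ and $\ell=0.39+0.76\gamma$. Then $\beta=2\kappa-0.036$ lies in $[1.5,1.71]$, and

$$\frac{d\beta}{d\gamma}=2\kappa\Bigl(\frac{2\gamma}{\rho^2}-\frac{3.52m}{1+m^2}\Bigr)\le-1.55.$$

Therefore

$$\frac{dM}{d\gamma}=\Lambda\bigl(\beta'+\pi(\beta-1)\bigr)+\mu(\beta'-0.76\pi\beta)\le0.69\Lambda-5.1\mu<0.$$

At $\gamma=0.09$ the value is $0.04068\ldots$, which proves (6).

Since $g$ changes sign once, $I>0$ on $(0,\pi]$. So $p$ increases from $0$ to $\infty$ on $(0,\pi)$, and

$$P=p(\tau),\qquad P_1\sin\tau=e^{\gamma\tau}I(\tau). \tag{7}$$

Also $x-1\le\Lambda P<2$, so the surface $x=3$ is not reached.

Suppose $A=-f(\tau)>0$ and put $y=\pi-\tau$. As $g$ decreases,

$$P_1\sin y\ge e^{-\gamma y}M+A(1-\cos y),\qquad Ae^{\gamma y}\le-f(\pi)\le0.5374.$$

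Now $0.395\sin y+\cos y-1\le0.0752$ and $0.0752\times0.5374<0.0406$. Hence $P_1\ge0.395A$. ∎

The next lemma excludes a quick return across the same surface.

**Lemma 3.2.** The free solution starting at the exit satisfies $x(t)<1$ for $0<t\le\pi$.

*Proof.* We have

$$e^{-\gamma t}(1-x)=P_1\sin t-\int_0^tg_1(r)\sin(t-r)\,dr,\qquad g_1(r)=\rho^2e^{-\gamma r}(v_1e^{-\ell r}-1).$$

If $A\le0$, then $g_1(r)<0$ for $r>0$ and we are done. Let $A>0$.

The function $1.953e^{-\pi\ell}+\ell/(1.288-\ell)-1$ is convex. At $\ell=0.41$ its value exceeds $0.005$ and its slope is less than $0.03$ in modulus, so it is positive on $[0.38,0.46]$. Since $A\le1-1.953\mu$, this gives $\ell(1+A)/A\ge1.288$. Consequently

$$g_1(r)\le A\rho^2e^{-\gamma r}G(r),\qquad G(r)=2.8e^{-0.46r}-1.8.$$

Let $r_0=\ln(14/9)/0.46$ be the zero of $G$. Then $g_1\le A\hat G$, where

$$\hat G=1.01G\ \text{ on }[0,r_0],\qquad \hat G=0.86G\ \text{ on }[r_0,\tfrac\pi2],\qquad \hat G=-0.33\ \text{ on }(\tfrac\pi2,\pi].$$

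To four decimals, the integrals of $G\cos r$ over the first two intervals are $0.4138$ and $-0.0287$. Those of $G\sin r$ are $0.1311$ and $-0.1363$. Thus

$$\int_0^{\pi/2}\hat G\cos r\,dr<0.3934,\qquad 0<\int_0^{\pi/2}\hat G\sin r\,dr<0.0154.$$

As in (5), the quotient $\int_0^t\hat G(r)\sin(t-r)\,dr/\sin t$ increases on $(0,\pi/2]$. It therefore stays below $0.3934<P_1/A$. For $\pi/2\le t\le\pi$, direct integration gives

$$\frac{e^{-\gamma t}(1-x)}{A}\ge0.33-0.3284\sin t-0.0154|\cos t|>0.\qquad∎$$

**Lemma 3.3.** The exit of an entry in $\mathcal E$ has one of two forms.

- *Short exit:* $-0.065\le u_1\le0.57$, $\ \tau<1.2$, $\ |\eta_1|\le1/4$, and $\max(P,P_1)\le u_1-u_0$.
- *Long exit:* $0.57<u_1\le1.275$, $\ R_1\le0.525$, and $J_1\le0.028$.

*Proof.* **The exit value.** With $E(\tau)=(1-e^{-\ell\tau})/\ell$,

$$u_1=2\ell\kappa E(\tau)+u_0e^{-\ell\tau}=u_0+(2\ell\kappa-\ell u_0)E(\tau).$$

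This is increasing and concave in $\tau$. Using $2\ell\kappa\ge0.664$ and $0.38\le\ell\le0.4584$, we find

$$u_1>0.5716\ \text{ at }\tau=1.2,\qquad u_1>0.7\ \text{ at }\tau=\pi/2.$$

Also $\kappa\le1/(1+\ell^2)$, so $u_1\le2(1-\mu)/(1+\ell^2)+0.011\le1.275$. Here the fraction increases with $\ell$.

**The speeds for $\tau\le\pi/2$.** Bound the convex function $g$ by its chord in (5) and (7). With $a_0=1/\sin\tau-1/\tau$ and $a_1=1/\tau-\cot\tau$, this gives

$$P\le g(0)a_1+g(\tau)a_0,\qquad P_1\le e^{\gamma\tau}\bigl(g(0)a_0+g(\tau)a_1\bigr).$$

Both $a_i/\tau$ increase, so $a_i\le\alpha_i\tau$, where $(\alpha_0,\alpha_1)=(0.2,0.371)$ for $\tau\le1.2$ and $(0.232,0.406)$ for $\tau\le\pi/2$. Moreover

$$f(0)\le1.085,\qquad f(\tau)\le\bar f:=2.085e^{-(0.38+0.85\gamma)\tau}-1,\qquad \bar f>0.$$

The expression $1.085\alpha_0e^{\gamma\tau}+\alpha_1\bar f$ decreases with $\gamma$, because $1.25\alpha_0<0.85\alpha_1$. At $\gamma=0$, convexity gives $\bar f\le1.085-0.636\tau$ on $[0,1.2]$ and $\bar f\le1.085-0.596\tau$ on $[0,\pi/2]$. Since $\rho^2\le1.0081$, we obtain

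$$P\le\tau(0.625-0.128\tau),\qquad P_1\le\tau(0.625-0.237\tau)\qquad(\tau\le1.2), \tag{8}$$
$$P_1\le\tau(0.698-0.2439\tau)<0.5\qquad(\tau\le\pi/2). \tag{9}$$

**The bound $P_1\le0.65$ for all $\tau$.** Since $g$ decreases,

$$(P-e^{-\gamma\tau}P_1)\sin\tau=\int_0^\tau g(r)\bigl(\sin(\tau-r)-\sin r\bigr)dr\ge0.$$

So $P_1\le\Lambda P$, which settles the case $P\le0.489$.

For larger $P$, use $H=\dot x+\ell(x-2)$. It solves $\ddot H-2\gamma\dot H+\rho^2H=0$ during the excursion, and $H(\tau)=-P_1-\ell$. Hence

$$P_1+\ell\le\Lambda\,\bigl|(P-\ell,\ B-mP)\bigr|,\qquad B=\rho^2(1-v_0)-\gamma\ell\in[0.9,1.085].$$

The norm is at most $|(P-0.38-0.85\gamma,\ 1.085-(0.38+1.85\gamma)P)|$, which is convex in $P$ and in $\gamma$ separately. Checking the four corners $P\in\{0.489,1.07\}$, $\gamma\in\{0,0.09\}$ bounds it by $0.968-1.66\gamma$. Therefore

$$P_1\le0.968e^{1.43\gamma}-0.38-0.85\gamma\le0.65.$$

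**Short exits.** Let $u_1\le0.57$, so that $\tau<1.2$. The concave function $\tau\mapsto mu_1-\gamma$ is at least $-0.126$ at $\tau=0$ and at least $0.217$ at $\tau=1.2$. By (8),

$$\eta_1\ge-0.126-0.34\tau+0.237\tau^2>-1/4.$$

Also $\eta_1\le mu_1-\gamma\le1/4$. Finally,

$$u_1-u_0\ge0.647E(\tau)\ge\tau(0.647-0.149\tau+0.019\tau^2),$$

which dominates both bounds in (8).

**Long exits.** Now $mu_1-\gamma\ge0.38u_1$, so $\eta_1\ge0.38u_1-P_1$. For an upper bound, note that $m\kappa\le0.426$. Concavity gives $m/(1+m^2)\le0.3386+1.125\gamma$, whence $m\kappa-\gamma\le0.354$. Lemma 3.1 then yields

$$\eta_1=m\kappa(1+A)-\gamma-P_1\le0.372.$$

When $u_1\le0.7$ we use instead (9) and $\eta_1\le mu_1-\gamma\le0.3$. The results are:

| range of $u_1$ | bound on $\lvert\eta_1\rvert$ | bound on $R_1^2$ | bound on $J_1$ |
|---|---|---|---|
| $[0.57,\,0.7]$ | $0.3$ | $0.2749$ | $0.0278$ |
| $[0.7,\,1]$ | $0.384$ | $0.2375$ | $0.0276$ |
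| $[1,\,1.275]$ | $0.372$ | $0.2141$ | $0.0272$ |

∎

## 4. Generalized multistability via PWL systems

### 4.1 Confinement to a single scroll

**Lemma 4.1.** Start at the exit of an entry in $\mathcal E$. If the solution reaches $|x|=1$ again, it first does so at a time $T>2$. The new entry $(P,u)$ satisfies $P<1.07$ and $-0.065<u<0.036$.

*Proof.* By Lemma 3.2, $x<1$ on $(0,\pi]$. On $[0,2]$, formula (4) gives

$$x\ge-0.065-e^{0.18}(1.065\times0.417+0.25)>-1$$

after a short exit, and $x\ge-0.525e^{0.18}$ after a long one. So $T>2$.

Put $U=u_1e^{-\ell T}$. The new value of $u$ is $U$ if $x(T)=1$, and $-U$ if $x(T)=-1$. If $u_1\le0$, then $|U|\le0.065e^{-0.76}<0.036$. Assume $u_1>0$. After a short exit, convexity in $u_1$ gives

$$R_1\le1.031-0.93u_1. \tag{10}$$

**Arrival at $x=-1$.** Here $R(T)\ge1+U$, so $U(1+U)^5\le J_1$. By (10) and Lemma 3.3,

$$J_1\le\frac{1.031^6\cdot5^5}{0.93\cdot6^6}<0.087<0.065\times1.065^5.$$

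Hence $U<0.065$.

**Arrival at $x=1$ after a long exit.** Here $T>\pi$, so $U\le1.275\mu<0.39$. Also $U(1-U)^5\le J_1\le0.028$. But $U(1-U)^5>0.029$ on $[0.036,0.39]$, so $U<0.036$.

**Arrival at $x=1$ after a short exit.** For every short exit and $\pi\le t\le4.9$,

$$x(t)\le0.57\mu+e^{0.441}(1.065\times0.187+0.25)<1. \tag{11}$$

So $T>4.9$. Suppose, for a contradiction, that $U\ge0.036$.

First let $T\le2\pi$. The coefficient $e^{-\ell T}-e^{\gamma T}\cos T$ of $u_1$ in $x(T)$ is negative. Therefore

$$e^{-\gamma T}(1-x(T))\ge\Phi:=0.964e^{-\gamma T}-(1-0.036e^{\ell T})\cos T+\tfrac14\sin T.$$

The function $\Phi$ increases with $\ell$. On the edge $\ell=0.38+0.85\gamma$ it decreases with $\gamma$, since

$$0.85\times0.036e^{\ell T}<0.54<0.964e^{-\gamma T}.$$

It is thus enough to take $(\gamma,\ell)=(0.09,0.4565)$. Then $\Phi$ is convex on $[4.9,2\pi]$, because $\cos T\ge0\ge\sin T$ and $0.036e^{\ell T}<1$. At $T=5.64$ we have $\Phi>0.008$ and $|\Phi'|<0.005$. Hence $\Phi>0$ on the whole interval, contradicting $x(T)=1$.

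Now let $T\ge2\pi$. Then $U<0.053$. From $e^{\ell T}\le u_1/0.036$ we get

$$\gamma T\le0.553,\qquad e^{0.85\gamma T}\le e^{(\ell-0.38)T}\le u_1/0.39.$$

By (10), $R_1e^{\gamma T}\le1.09\,u_1(1.031-0.93u_1)/0.39<0.8$. So $x(T)<1$, again a contradiction.

**The speed.** Reflect so that $x(T)=1$, and follow (4) backwards for time $2$. The inequality $x(T-2)>-1$ becomes

$$P\sin2<e^{2\gamma}+\cos2+\gamma\sin2+u\,(e^{2m}-\cos2-m\sin2)\le0.863+0.036\times2.913.$$

Hence $P<1.07$. ∎

*Proof of Theorem 2.3(a).* Let $\mathcal C=\{|u|\le0.03,\ R\le1/2\}\subset\mathcal D_0$. A solution starting in $\mathcal C$ either tends to the origin, or reaches $|x|=1$ after a time greater than $2$, with $|u|\le0.03$. In the second case the last step of Lemma 4.1 gives $P<1.07$.

Let $S$ be the union of $\mathcal C$, $\mathcal E$ and the mirror image of $\mathcal E$. Let $\phi^t$ denote the flow and put $N=\bigcup_{t\ge0}\phi^t(S)$. By Lemmas 3.1 and 4.1, all entries of these solutions lie in $\mathcal E$, and all their contacts with a surface have $(\dot x,\ddot x)\ne(0,0)$.

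The gaps between visits to $S$ are bounded. Indeed, after an exit, $|u|$ falls below $0.03$ in bounded time unless a new entry occurs first. Then either the state is in $\mathcal C$, or $R>1/2$ and its growth forces an entry in bounded time. Thus $N=\phi^{[0,t_*]}(S)$ for some finite $t_*$, and $N$ is compact.

A solution in $N$ with only finitely many transversal entries is eventually free and bounded, so it tends to the origin. Hence every solution in $N$ either reaches the interior of $\mathcal C$, or makes a transversal entry in the interior of $\mathcal E$. Both events persist for nearby initial states. By compactness, a neighbourhood of $N$ is carried into $N$ in finite time. Therefore $\mathfrak A_0=\bigcap_{t\ge0}\phi^t(N)$ is attracting.

Let $\mathfrak A_k$ be its translate by $2k$ in $x$. This translation adds $2k$ to $v$. On $N$ we have $|v|\le1.54$, so $v\ge0.46$ on every translate with $k\ge1$. But every solution in $N$ returns at arbitrarily late times to $S$, where $v<0.09$. The translates are therefore disjoint. ∎

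### 4.2 Chaos in each multistable state

We use the following theorem; see [9] for the method and its proof.

**Theorem 4.2.** Let $Q$ be a topological rectangle with a left and a right side. Let $K_1,K_2\subset Q$ be disjoint compact sets, and let $\psi$ be continuous and injective on $K_1\cup K_2$. Suppose that, for $i=1,2$, every path in $Q$ joining the two sides has a subpath in $K_i$ whose image lies in $Q$ and joins the two sides. Then there is a compact set $\Gamma=\psi(\Gamma)\subset K_1\cup K_2$ whose itinerary map is a continuous surjection onto $\{1,2\}^{\mathbf Z}$. Every $n$-periodic itinerary is realized by a fixed point of $\psi^n$ in $\Gamma$.

Put

$$\delta_-=\min(\gamma,0.065),\qquad \delta_+=\min(1.2\gamma,0.036),\qquad u^*=\min(8\gamma,0.57).$$

Let $Q\subset\mathcal E$ consist of the entries with $-\delta_-\le u_0\le\delta_+$ and $u_1\le u^*$. By Lemma 3.1 and (8), $Q$ is a trapezoid in the coordinates $(u_0,u_1)$. Its left side is $P=0$ and its right side is $u_1=u^*$.

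All exits from $Q$ are short, with $P_1\le u_1+\gamma$. For $u_1\ge0$ this gives $|\eta_1|\le2\gamma+0.62u_1$. Combining it with $|\eta_1|\le1/4$,

$$\eta_1^2\le\gamma/2+0.155u_1. \tag{12}$$

We shall also use

$$1-1.78z+z^2\le e^{-1.78z}\qquad(0\le z\le0.57). \tag{13}$$

For an entry in $Q$, let $x(t)$ be the free solution from its exit, and define

$$m_1=\min_{[2,\,3\pi/2]}x,\qquad m_2=\max_{[3\pi/2,\,5\pi/2]}x.$$

By Lemmas 3.2 and 4.1, (4) and (11):

- $x<1$ on $(0,3\pi/2]$ and at $5\pi/2$;
- $x>-1$ on $[0,2]$ and on $[3\pi/2,5\pi/2]$.

On $Z_1=\{m_1\le-1\}$, let $\Pi_1$ be the entry at the first time $x=-1$. On $Z_2=\{m_1\ge-1,\ m_2\ge1\}$, let $\Pi_2$ be the entry at the first positive time $x=1$. Both are entries of the true solution, so they lie in $\mathcal E$.

Both maps are continuous. This is clear at transversal entries. After a tangency, Lemma 3.2 shows that the same surface is not met again in the time window, whose length is at most $\pi$; continuity follows there too. It also follows that $\Pi_i$ is a tangency exactly when $m_i=(-1)^i$.

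Three properties are needed.

#### I. The images satisfy $-\delta_-\le u\le\delta_+$

For $\gamma\ge0.065$ this is Lemma 4.1. For $u_1\le0$ it follows from $|u|\le e^{-0.76}\delta_-$. Let $\gamma\le0.065$ and $u_1>0$. By (12) and (13),

$$R_1^2\le e^{-1.78u_1}+\tfrac\gamma2(1-1.78u_1)\le e^{-1.78u_1}(1+\gamma/2).$$

Write $U=u_1e^{-\ell T}$, where $T$ is the arrival time.

For $\Pi_1$, we have $1+U\le R_1e^{\gamma T}$ and $U<0.065$. Taking logarithms,

$$U\le\gamma\,\frac{T+1/4}{0.89e^{0.38T}+0.96}<\gamma.$$

For $\Pi_2$, we have $1-U\le R_1e^{\gamma T}$, $U<0.036$ and $T\ge3\pi/2$. Hence

$$U\le\gamma\,\frac{T+1/4}{0.89e^{0.38T}-1.02}<1.2\gamma.$$

#### II. On the left side, $m_1<-1$ and the exit value of $\Pi_1$ exceeds $u^*$

On the left side $u_1=u_0\le\delta_+$. So (4) gives $x(\pi)\le-1-d$, where

$$d=\Lambda-1-(\Lambda+\mu)\delta_+\ge3.028\gamma+4.75\gamma^2-1.304\delta_+>0.$$

Thus a new entry $(P,u)$ occurs before time $\pi$, with $u\ge-0.47\delta_+$. Suppose its exit value is at most $u^*$. By Lemma 3.3,

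$$P\le\bar P:=u^*+0.47\delta_+\le0.587.$$

Reflect the free solution, continue it past this entry, and put $s=x-1$. It reaches $s=d$ in time less than $\pi$. As in (5), $e^{-\gamma t}s/\sin t$ is decreasing, so $s>0$ until then. On this interval (3) gives $\ddot s\le2\gamma\dot s-0.953-s$. Hence $s$ is concave and $0\le\dot s\le P$. Multiplying by $2\dot s$ and integrating,

$$\bar P^2\ge P^2\ge d(1.906-4\gamma P+d)\ge d(1.69+d). \tag{14}$$

For $\gamma\le0.03$ we have $d\ge1.46\gamma$ and $\bar P\le8.57\gamma$, which contradicts (14).

For $\gamma\ge0.03$ we have $d\ge d_0:=3.59\gamma-0.0641$ and $\bar P\le\min(8\gamma,0.57)+0.017$. The function $\sqrt{d_0(1.69+d_0)}$ is increasing and concave in $\gamma$. It exceeds $0.257$ at $\gamma=0.03$ and exceeds $0.587$ at $\gamma=0.57/8$. So it exceeds $\bar P$ throughout, again contradicting (14).

#### III. On the right side, $m_1>-1$ and $m_2<1$

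Put $\hat R^2=(1-u_1)^2+\max(|\eta_1|,0.53u_1)^2$. We first show that

$$\hat R\le e^{-7.12\gamma}.$$

If $u_1=8\gamma$, then (12) gives $\hat R^2\le1-1.78u_1+u_1^2$, and (13) applies. If $u_1=0.57$, then $\hat R<0.526<e^{-7.12\times0.09}$. Since $u_1>0$ and $R_1\le\hat R$, we already get $m_1>-1$.

For $0\le y\le\pi/2$ we have $y\cos y\le\sin y$ and $e^{\gamma y}\le1.152$. Therefore

$$e^{\gamma y}(w_1\cos y+\eta_1\sin y)\le w_1\cos y+1.152\bigl(\gamma w_1+\max(\eta_1,0)\bigr)\sin y\le\hat R.$$

The last step uses $\gamma w_1+\eta_1=\ell u_1-P_1$ and $\gamma\le\ell u_1$. So, on $[3\pi/2,5\pi/2]$,

$$x(t)\le8\gamma e^{-0.38t}+\exp\bigl(\gamma\min(t,2\pi)-7.12\gamma\bigr).$$

The right side is convex up to $2\pi$ and decreasing afterwards. At $3\pi/2$ it is at most $1.34\gamma+e^{-2.4\gamma}<1$. At $2\pi$ it is at most $0.74\gamma+e^{-0.83\gamma}<1$. Hence $m_2<1$.

*Proof of Theorem 2.3(b).* Let $K_i=Z_i\cap\Pi_i^{-1}(Q)$. These sets are compact.

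If $m_1=-1$, then by I the image under $\Pi_1$ lies on the left side of $Q$. Applying II to that image shows that $m_2>1$ and that the exit value of $\Pi_2$ exceeds $u^*$. Such points are not in $K_2$, so $K_1\cap K_2=\emptyset$. The map $\psi$ equal to $\Pi_i$ on $K_i$ is therefore the next-entry map. It is injective by uniqueness of solutions.

Take a path in $Q$ from the left side to the right side. By II and III, it starts with $m_1<-1$ and ends with $m_1>-1$, $m_2<1$.

- Up to the first point with $m_1=-1$, the path lies in $Z_1$. The image of this piece runs from an exit value above $u^*$ to a tangency.
- From the last point with $m_1=-1$ to the next point with $m_2=1$, it lies in $Z_2$. The image of this piece has the same property.

In each piece, discard the part before the last point whose image has exit value $u^*$. By I, what remains lies in $K_i$, and its image joins the two sides of $Q$. So Theorem 4.2 applies.

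Symbol $1$ means that the next excursion is on the opposite side, and symbol $2$ that it is on the same side. This gives all sequences $(\varepsilon_n)$ and the periodic solutions. These solutions stay in $N$ for all time, so they lie in $\mathfrak A_0$.

The entropy of $\psi$ on $\Gamma$ is at least $\ln2$, and return times are at most $1.2+5\pi/2<9.06$. Restoring the time scale gives the entropy bound.

By II, $\Gamma$ misses the left side of $Q$, so its solutions have no tangencies and $\psi$ is smooth near $\Gamma$. The variational principle gives an ergodic measure of positive entropy on $\Gamma$. By Ruelle's inequality [11], it has a positive Lyapunov exponent. ∎

### 4.3 The upper end of the multistable range

The last argument uses a Lyapunov function of the classical Lur'e type; compare [12].

*Proof of Theorem 2.3(d).* Keep $x=2x_1/\alpha$ but use the original time. Since $ab>c$, the characteristic polynomial factors as $(s+\lambda)(s^2-2\sigma s+\varrho^2)$ with $\lambda,\varrho>0$ and $\sigma<0$. Put $y=x-q$ and $h=x+\dot x/\lambda$. Almost everywhere,

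$$\ddot h-2\sigma\dot h+\varrho^2(y+\dot x/\lambda)=0.$$

Define

$$W=\dot h^2+\varrho^2\Bigl(\mathrm{dist}(x,2\mathbf Z)^2+\frac{2y\dot x}{\lambda}+\frac{\dot x^2}{\lambda^2}\Bigr)\ge0.$$

At almost every time when $x$ is an odd integer, $\dot x=\ddot x=0$. Approximating $q$ by smooth nondecreasing functions therefore gives $(q\dot x)^{\displaystyle\cdot}\ge q\ddot x$ in the sense of distributions. It follows that

$$\dot W\le2\dot h\bigl(\ddot h+\varrho^2(y+\dot x/\lambda)\bigr)=4\sigma\dot h^2.$$

Hence $\int_0^\infty\dot h^2\,dt<\infty$.

Since $\dddot x+a\ddot x+b\dot x=-cy$ with $|y|\le1$, the first three derivatives of $x$ are bounded. Barbalat's lemma gives $\dot h\to0$, and then $\ddot x+\lambda\dot x=\lambda\dot h$ gives $\dot x,\ddot x\to0$.

Suppose $x$ were at distance at least $\epsilon>0$ from $\mathbf Z$ at arbitrarily late times. Over the following unit of time, $\ddot x$ would change by at least $c\epsilon/2-o(1)$, which is impossible. So $x$ converges to an integer. ∎

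## 5. Concluding remarks

For $6/5\le\nu<15/7$, the round-function jerk system has one chaotic attracting set for each equilibrium. Each of these sets meets exactly three domains, as observed in [1]. The range extends past the reported value $2.1$ to its exact endpoint, and the entropy bound $1/5$ does not deteriorate as that endpoint is approached. Since the family (2) lies in the interior of $\mathcal P$ on this range, the conclusions survive small independent changes of all three coefficients.

Three questions are not settled here:

- The estimates do not cover $1.1<\nu<1.2$, where the simulations of [1] also show multistability.
- The unbounded multi-scroll regime at smaller $\nu$ is not proved.
- We do not show that $\mathfrak A_k$ has a dense orbit or that almost every solution in its basin is chaotic. Stable periodic orbits coexisting with the horseshoe are not excluded.
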